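# Polaron or molecule: the spectral edge of a heavy impurity in a Fermi gas beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which quasiparticle forms the spectral edge of a heavy mobile impurity in an ideal Fermi gas, and with what weight. The recoil interaction omitted in mass-gap theory is kept in full, and the coupling need not be small. For a Fermi-surface phase shift $\delta_F>\pi/2$, we prove that the dressed molecule has a line with weight of order $(m/M)^{(1-\delta_F/\pi)^2}$. Its width and the polaron residue are both at most exponentially small in $M/m$. For $\delta_F<\pi/2$ the two states exchange roles, and the exponent is $(\delta_F/\pi)^2$. The polaron-to-molecule boundary of the full Hamiltonian therefore tends to $\delta_F=\pi/2$, where a winding number of the $T$-matrix changes. Our bounds also cover the crossover to the orthogonality catastrophe and extend, up to logarithms, to two dimensions.

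---

A scatterer of infinite mass in a Fermi sea has no quasiparticle pole. Anderson traced this to a vanishing ground-state overlap, the orthogonality catastrophe (OC) [1], and Nozières and coworkers found the power laws that replace the pole [2,3]. In more than one dimension, recoil is expected to cut these power laws off [4]. A mobile impurity then forms a polaron or, at stronger attraction, a dressed molecule [5].

Chen, Dizer, Ramos Rodríguez and Schmidt connected these regimes through a quadratic Hamiltonian with a recoil gap $\Delta=k_F^2/M$ [6,7]. Within this mean-field theory they found numerically that $Z\sim(m/M)^{(\delta_F/\pi)^2}$ at negative scattering length, as argued earlier by Rosch [4]. They also found that the polaron-to-molecule transition moves to unitarity as $M\to\infty$.

Beyond mean field, diagrammatic Monte Carlo gives the exponent $0.25(1)$ at unitarity [8]. For deeply bound molecules, resummed diagrams give a sharp feature in the pair spectrum and no attractive polaron [9,10]. That expansion leaves open the range between deep binding and the transition.

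Here we treat the full Hamiltonian at every attractive coupling with $\delta_F\ne\pi/2$. We prove which state forms the edge for a heavy impurity, and bound its weight from above and below by the same power of the mass. In particular, this covers the whole molecular side. The proofs are in the Supplemental Material.

***Model.***— In the frame of the impurity [11], at zero total momentum and zero temperature,

$$
H=\frac{\mathbf P_f^2}{2M}+H_f+g\,\psi^\dagger\psi,\qquad 
\psi=\int_{|\mathbf k|<\Lambda}\frac{d^3k}{(2\pi)^{3/2}}\,c_{\mathbf k}. \tag{1}
$$

We work in the thermodynamic limit, in the Fock space of particles and holes over the Fermi sea $|\mathrm{FS}\rangle$. Their total momentum is $\mathbf P_f$, and $H_f$ gives each the energy $|\varepsilon_k|$, where $\varepsilon_k=k^2/2m-E_F$. Normal ordering $\mathbf P_f^2$ produces the gapped dispersion and the quartic recoil term of Ref. [6]. Both are retained.

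Fix a cutoff $\Lambda>k_F$ and a coupling $g<0$, and write $1/g=m/(2\pi a)-m\Lambda/\pi^2$. Using the reduced mass in this relation does not affect the results. The static phase shift $\delta_F\in(0,\pi)$ obeys

$$
\cot\delta_F=-\frac1{k_Fa}+\frac1\pi\ln\frac{\Lambda+k_F}{\Lambda-k_F}. \tag{2}
$$

The charge, meaning the number of particles minus holes, is conserved. The bare impurity $\Phi_0=|\mathrm{FS}\rangle$ has charge 0, and the bare pair $\Phi_1=\psi^\dagger|\mathrm{FS}\rangle$ has charge 1. In both sectors the spectrum begins at $E=\inf\operatorname{spec}H$. We study the integrated spectral functions

$$
F_j(\omega)=\langle\Phi_j|\,\mathbf 1(H\le E+\omega)\,|\Phi_j\rangle,\qquad j=0,1. \tag{3}
$$

The polaron residue at the edge is $F_0(0)$, and the molecule residue in the pair propagator is $F_1(0)$.

***Spectral edge.***— Let $q$ be the integer nearest to $\delta_F/\pi$, so that $q=0$ for $\delta_F<\pi/2$ and $q=1$ for $\delta_F>\pi/2$. Set $\alpha=(\delta_F/\pi-q)^2$.

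**Theorem.** *Suppose $\delta_F\neq\pi/2$. There are positive constants $c,C,s,M_0$, independent of $M$ and $\omega$, such that for $M\ge M_0$ and $e^{-cM/m}\le\omega/E_F\le1$,*

$$
c\left(\frac{\omega+\Delta}{E_F}\right)^{\alpha}\le F_q(\omega)\le C\left(\frac{\omega+\Delta}{E_F}\right)^{\alpha}, \tag{4}
$$

$$
F_{1-q}(\omega)\le C\,(\omega/E_F)^{s}\,F_q(\omega). \tag{5}
$$

Above $\Delta$, Eq. (4) is the static edge law. Below $\Delta$, the weight remains of order $(m/M)^\alpha$ as the energy window shrinks to an exponentially small size. This plateau is the quasiparticle line. Since $F_{1-q}$ is nondecreasing, Eq. (5) shows that the exact residue of the other state is at most exponentially small.

***Polaron-to-molecule transition.***— At each fixed coupling with $\delta_F>\pi/2$, a sufficiently heavy impurity thus has a molecular edge. For $\delta_F<\pi/2$ it has a polaronic edge. In this sense the boundary tends to

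$$
\frac1{k_Fa_c}=\frac1\pi\ln\frac{\Lambda+k_F}{\Lambda-k_F}, \tag{6}
$$

which becomes unitarity as $\Lambda\to\infty$.

To see why, integrate out the fermions along an imaginary-time path of the impurity, as in Refs. [4,12]. This gives a determinant built from the inverse $T$-matrix

$$
\sigma(\nu)=1+g\int\frac{\rho(\varepsilon)\,d\varepsilon}{\varepsilon-i\nu}, \tag{7}
$$

where $\rho$ is the density of states below the cutoff. At $\nu=0$, the phase of $\sigma$ jumps from $\delta_F$ to $-\delta_F$. If the jump is closed by a straight segment, the curve $\sigma$ winds $q$ times around the origin.

Nonzero winding obstructs uniform invertibility. The additional fermion in the pair propagator supplies one row and one column that remove the obstruction. We show that the charge-$q$ determinant is positive for every slow path, however far the path wanders, and that it dominates the other determinant at long times. The winding number thus plays the role that the occupation of the in-gap state has in Ref. [6].

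***Quasiparticle weight.***— The weight is measured by the ratio $\mathcal Z(T)=S(T)^2/S(2T)$ of imaginary-time propagators, a device familiar from bosonic field models [13]. Its logarithm is controlled by the cost of cutting a path in two, which we split into contributions from dyadic time scales.

At times below $1/\Delta$ the impurity has hardly moved. These scales reproduce the static cost $\alpha\ln(M/m)$ with a bounded total error. At longer times, an argument of Mermin–Wagner type [14] shows that the impurity spreads at least as a power of time, for any $\delta_F\ne\pi/2$. All later scales together then contribute a bounded amount.

The resulting weights are

$$
Z_{\rm pol}\asymp(m/M)^{(\delta_F/\pi)^2}\quad(\delta_F<\pi/2),\qquad
Z_{\rm mol}\asymp(m/M)^{(1-\delta_F/\pi)^2}\quad(\delta_F>\pi/2). \tag{8}
$$

Here $Z$ is the weight $F_q$ on the plateau, and $\asymp$ means equality up to constant factors. For large $\Lambda$, both exponents reduce to $[\arctan(k_F|a|)/\pi]^2$. They approach $1/4$ at the boundary, consistent with Ref. [8].

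***Conclusion.***— The power law and the limiting phase boundary of mass-gap theory survive the full recoil interaction. Beyond the boundary, the molecule carries the edge weight and has its own exponent. In two dimensions the same conclusions hold up to logarithms, and the boundary lies at binding energy $E_b=E_F$ for large $\Lambda$.

The theorem has three limitations. It does not distinguish an exact pole from a line of width $E_Fe^{-cM/m}$. It excludes $\delta_F=\pi/2$ and so does not decide the order of the transition. Finally, we have not estimated its constants, which depend on $g$ and $\Lambda$, so the limit $M\to\infty$ precedes $\Lambda\to\infty$.

---

# Supplemental Material

Section I gives the determinant representation. Section II shows how the winding number selects the charge. Section III estimates the cost of cutting a path, and Section IV bounds the motion of the impurity. Section V completes the proof, and Section VI treats two dimensions.

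We set $k_F=E_F=1$, so that $\Delta=1/M$, and write $\langle t\rangle=1+|t|$. The constants $c,C$ depend only on $g$ and $\Lambda$ and may change between lines. The mass $M$ is large throughout. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Fourier transforms use $e^{i\nu t}$, and "dyadic" means a power of two.

We use two published results.

- **(A)** The static edge law [2,3]: at $M=\infty$, $\langle\Phi_q|e^{-TH}|\Phi_q\rangle\sim C_\infty e^{-E_\infty T}T^{-\alpha}$ as $T\to\infty$, with $C_\infty>0$. For the corresponding asymptotics of Wiener–Hopf determinants, see Ref. [15].
- **(B)** Let a Wiener–Hopf operator on $L^2(0,\infty)$ have a piecewise continuous symbol whose curve, with jumps closed by segments, avoids zero. The operator is then Fredholm, its index is minus the winding number, and it is invertible if the index vanishes [16].

## I. Paths and determinants

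Let $x_t\in\mathbb R^3$ be Brownian motion with $x_0=0$, variance $t/M$ per component, and expectation $\mathbb E_B$. Put $\psi(x)=e^{-ix\cdot\mathbf P_f}\psi e^{ix\cdot\mathbf P_f}$. Since $\psi$ is bounded and $e^{-t\mathbf P_f^2/2M}=\mathbb E_Be^{ix_t\cdot\mathbf P_f}$, the Dyson series gives

$$
e^{-TH}=\mathbb E_BW_x(T),\qquad
W_x(T)=e^{ix_T\cdot\mathbf P_f}\,\mathrm{Texp}\Big(-\int_0^T[H_f+g\psi^\dagger(x_t)\psi(x_t)]\,dt\Big). \tag{S1}
$$

With $k=\sqrt{1+\varepsilon}$ and $j_0(y)=\sin y/y$, the free propagator is

$$
G(t,x)=\int d\varepsilon\,\rho(\varepsilon)j_0(k|x|)e^{-|\varepsilon t|}
\big(\mathbf 1_{t>0,\,\varepsilon>0}-\mathbf 1_{t\le0,\,\varepsilon<0}\big).
$$

Using $\rho\propto k$ and $|j_0(kr)-j_0(r)|\le C|\varepsilon|\min(1,r)$, we obtain

$$
|\partial_x^nG(t,x)|\le \frac{C}{\langle t\rangle\langle x\rangle}\quad(n\le2),\qquad
|G(t,x)-G(t,0)|\le \frac{C\min(1,|x|^2)}{\langle t\rangle}, \tag{S2}
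$$

$$
|G(t,x)-j_0(|x|)G(t,0)|\le C\min(1,|x|)\,\langle t\rangle^{-2}. \tag{S3}
$$

Let $G_x$ have the kernel $G(t-t',x_t-x_{t'})$. For $I=[t_1,t_2]$, define

$$
K_I^{(j)}=1+gG_x:\ L^2(I,\,dt'+j\delta_{t_1})\to L^2(I,\,dt+j\delta_{t_2}),
$$

where the identity acts only on the Lebesgue part. Thus $K^{(1)}_I$ acts on $\mathbb C\oplus L^2(I)$, with an extra column at $t_1$ and an extra row at $t_2$. By Wick's theorem, the amplitude for evolution over $I$ is the real number

$$
D_j(x;I)=\langle\Phi_j|W_x|\Phi_j\rangle=g^{-j}\det K_I^{(j)}. \tag{S4}
$$

The determinant means the Fredholm series. It equals the regularized determinant $\det_2$ times the exponential of the integrated diagonal of $K_I^{(j)}-1$.

**Slow paths.** On each interval $[n,n+1]$, decompose the path into its increment $\xi_n$ and an independent Brownian bridge. Call the path *slow* if all increments and bridges are bounded by a small constant $v$, to be fixed in Section II. Then $|x_t-x_{t'}|\le2v\langle t-t'\rangle$. We extend paths as constants outside their time interval.

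Choose a smooth radial function $0\le\zeta\le1$ that equals 1 for $|\xi|\le v/2$ and is positive exactly for $|\xi|<v$. Let $\Theta(x)$ be $\prod_n\zeta(\xi_n)^2$ times the indicator that all bridges are bounded by $v$. Define

$$
\mathcal T=\mathbb E_B[\Theta W_x(1)],\qquad \lambda=\|\mathcal T\|.
$$

Reversing the path shows that $\mathcal T$ is self-adjoint. On one unit interval, $\mathbb E_B(1-\Theta)\le\eta:=e^{-c_0M}$ for some $c_0>0$. Also $\|W_x(1)\|\le C$ and $|E|\le C$. The contractions $\mathcal T/\lambda$ and $e^{-(H-E)}$ therefore differ by at most $C\eta$. For integer $T$,

$$
S_j(T):=\lambda^{-T}\mathbb E_B[\Theta D_j]
=\langle\Phi_j|(\mathcal T/\lambda)^T|\Phi_j\rangle
=\int e^{-\omega T}dF_j(\omega)+O(T\eta). \tag{S5}
$$

Write $S=S_q$. On even integers, $S$ is nonincreasing and log-convex. Let $T_*$ be a power of four between $e^{c_1M}$ and $4e^{c_1M}$, where $c_1>0$ is sufficiently small compared with $c_0$.

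**A logarithmic profile.** For integers $1\le p<r$ with $N=\ln(r/p)\ge1$, put $\varphi(t)=\min\{1,N^{-1}\ln_+(r/|t|)\}$. This function is even, vanishes for $|t|\ge r$, and obeys $|\varphi'|\le2/(N\max(p,|t|))$. The same is true of its linear interpolation between integers. Both therefore satisfy, for $h>0$,

$$
\int\varphi'^2\le\frac{C}{N^2p},\qquad
\int[\varphi(t+h)-\varphi(t)]^2dt\le\frac C{N^2}\min\Big(\frac{h^2}p,\,h,\,r\Big). \tag{S6}
$$

The middle bound uses $\int\ln^2|1+h/t|\,dt=Ch$. For the extra row and column we use Hardy's inequality,
$$\int\frac{[\varphi(t)-\varphi(t_0)]^2}{(t-t_0)^2}\,dt\le4\int\varphi'^2 .$$

## II. Winding number and charge selection

Write $K_x=1+gG_x$ on $L^2(\mathbb R)$, and $K_I=K_I^{(q)}$.

**Lemma 1.** *There are $v,T_0,s>0$ and a unitary convolution $B$ such that, for all slow paths and all $|I|\ge T_0$:*

1. *$A_x=BK_x$ satisfies $\|A_x\|\le C$ and $\operatorname{Re}A_x\ge c$.*
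2. *$\|K_I^{-1}\|\le C$ and $D_q(x;I)>0$.*
3. *$|D_{1-q}(x;I)|\le C|I|^{-s}D_q(x;I)$.*

*Proof. The whole line.* The static operator $K_0$ has symbol $\sigma$. It obeys $\sigma(-\nu)=\overline{\sigma(\nu)}$, $\sigma(\infty)=1$, and $\operatorname{Im}\sigma<0$ for $\nu>0$. Moreover $\sigma(0^+)$ is nonzero with phase $-\delta_F$. The closing segment crosses the real axis at $|\sigma(0^+)|\cos\delta_F$, so the winding number is $q$.

Let $\beta(\nu)=(\nu+i)/(\nu-i)$. For $\nu>0$, the phase of $\beta^q\sigma$ runs continuously from $q\pi-\delta_F\in(-\pi/2,\pi/2)$ to zero. We can thus choose a real, odd, smooth function $\theta$ of compact support such that

$$
b=\beta^qe^{i\theta}\quad\text{satisfies}\quad \operatorname{Re}(b\sigma)\ge c.
$$

Let $B$ have symbol $b$. The kernel of $B-1$ is a Schwartz function plus, if $q=1$, a one-sided exponential.

For a unit vector $n$, let $U_n$ be multiplication by $e^{in\cdot x_t}$. Schur's test gives $\|[B,U_n]\|\le Cv$. By (S3), it also shows that $K_x$ differs from the angular average of $U_nK_0U_n^\dagger$ by $o(1)$ in norm as $v\to0$. Hence

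$$
A_x=\int\frac{dn}{4\pi}\,U_n\,BK_0\,U_n^\dagger+o(1). \tag{S7}
$$

Unitary conjugation and averaging preserve the lower bound on the real part. This proves part 1.

*The static half-line.* Let $K_+$ be the static operator on $(0,\infty)$, with the extra column at 0 if $q=1$. By (B), it has index zero and is invertible for $q=0$.

For $q=1$, regard a null vector as a distribution $f=f_1+z\delta_0$ with $f_1\in L^2(0,\infty)$. Then $K_0f$ is supported in $t\le0$. Define $h\in L^2(0,\infty)$ by $\hat h=\hat f/(1-i\nu)$. Division by $1+i\nu$ preserves support in $t\le0$, so

$$
\frac{\sigma\hat f}{1+i\nu}=-\beta\sigma\hat h
$$

is the transform of a function in $L^2(-\infty,0)$. Thus the Wiener–Hopf operator with symbol $\beta\sigma$ annihilates $h$. This symbol has winding zero, so $h=0$ by (B). Therefore $K_+$ is invertible. Its reflected transpose $K_-$, which acts on a left half-line and carries the extra row, is invertible too.

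*A finite interval.* Take $I=[0,T]$. Let $\chi_L$ be the logarithmic profile with $p=\ell$ and $r=\ell^2$. Put $\chi_R(t)=\chi_L(T-t)$ and $\chi_M=1-\chi_L-\chi_R$. Equations (S2) and (S6), with Hardy's inequality, give $\|[\chi_i,K_I]\|_2^2\le C/\ln\ell$.

The function $\chi_Mf$ is supported at distance at least $\ell$ from the ends. Hence the part of $B^\dagger\chi_Mf$ outside $I$ has relative norm $o(1)$ as $\ell\to\infty$. Part 1 then implies $\|K_I\chi_Mf\|\ge c\|\chi_Mf\|$.

On columns in $[0,\ell^2]$, the operator $K_I$ without its extra row differs from $K_+$ by a kernel of squared Hilbert–Schmidt norm at most $C\ell^2[v+(T-\ell^2)^{-1}]$. The same bound compares $K_I$ with $K_-$ at the right end. For small $v$ and large $T$, we obtain

$$
\|f\|\le\sum_i\|\chi_if\|\le C\sum_i\|K_I\chi_if\|\le C\|K_If\|+C(\ln\ell)^{-1/2}\|f\|,
$$

with $C$ independent of $\ell$. Fix $\ell$ large, and then fix $v$ and a dyadic $T_0$. Since $K_I-1$ is compact, $K_I$ is uniformly invertible.

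Shrinking $x$ linearly to zero preserves slowness, so $D_q$ never vanishes along this deformation. It is positive for the static path. This proves part 2.

*The other charge.* We use a polynomial version of the Combes–Thomas argument [17]. Conjugate $K_I$ by $\langle t\rangle^{\pm s}$, with $0<s\le1/4$. Schur's test with the test function $\langle t\rangle^{-1/2}$ bounds the change on $L^2(I)$ by

$$
C\int_0^\infty\frac{|y^{\pm s}-1|}{|y-1|\sqrt y}\,dy\le Cs.
$$

By (S2), the extra row and column also change by $O(s)$ in norm. For small $s$, both conjugated inverses are therefore bounded.

If $q=1$, Cramer's rule identifies $D_0/(gD_1)$ with the entry of $K_I^{-1}$ joining the two endpoints. This entry is $O(T^{-s})$. If $q=0$, then

$$
D_1/D_0=G_x(T,0)-g\,G_x(T,\cdot)K_I^{-1}G_x(\cdot,0).
$$

This is also $O(T^{-s})$, because $\|\langle t\rangle^sG_x(t,0)\|_{L^2}\le C$ and $\|\langle t\rangle^{-s}G_x(T,t)\|_{L^2}\le CT^{-s}$. ∎

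## III. The cost of a cut

For a slow path on $[-T,T]$, define

$$
\Gamma_x(T)=\ln\frac{D_q(x;[-T,T])}{D_q(x;[-T,0])\,D_q(x;[0,T])}.
$$

Let $P_J$ project onto $L^2(J)$, and let $A_J=P_JA_xP_J$. Every such compression has real part at least $c$. Put $d(J)=\ln|\det_2A_J|$ and

$$
\gamma_x(t)=d([-t,t])-d([-t,0])-d([0,t]).
$$

The subscript 0 denotes the static path.

**Lemma 2.** *For $T\ge T_0$, $|\Gamma_x(T)-\gamma_x(T)|\le C$. Also $|\gamma_x(1)|\le C$. For $t\ge1$, the increments $\tau_x(t)=\gamma_x(2t)-\gamma_x(t)$ satisfy*

$$
|\tau_x(t)|\le\frac C{t^2}\iint_{[-2t,2t]^2}\frac{du\,du'}{\langle x_u-x_{u'}\rangle^2}, \tag{S8}
$$

$$
|\tau_x(t)-\tau_0(t)|^2\le C\int_{-2t}^{2t}du'\int_{\mathbb R}du\,\frac{\min(1,|x_u-x_{u'}|^4)}{\langle u-u'\rangle^2}. \tag{S9}
$$

*Proof.* Write $[X:Y]=\ln|\det XY^{-1}|$. Applying $|\det(1+R)|\le e^{\|R\|_1}$ in both directions gives

$$
|[X:Y]|\le\max(\|X^{-1}\|,\|Y^{-1}\|)\,\|X-Y\|_1. \tag{S10}
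$$

The blocks of $G_x$ across the cut factor through momentum space into two Hilbert–Schmidt operators, so they are trace class. With $1_q$ the identity on $\mathbb C^q$,

$$
\Gamma_x(T)=[K_{[-T,T]}\oplus1_q:K_{[-T,0]}\oplus K_{[0,T]}]+q\ln|g|.
$$

For any interval $J$, both $P_JB(1-P_J)$ and $(1-P_J)BP_J$ consist of truncated Hankel operators with smooth, rapidly decreasing kernels. Their trace norms are bounded uniformly in $J$. Since $B$ is unitary, $P_JBP_J$ has only boundedly many singular values below $1/2$. Raise these to 1, adjoin $1_q$, and call the result $B_J$. Then

$$
\|B_J^{-1}\|\le2,\qquad \|B_JK_J-A_J\oplus1_q\|_1\le C.
$$

Furthermore, $B_{[-T,T]}\oplus1_q$ and $B_{[-T,0]}\oplus B_{[0,T]}$ differ by $O(1)$ in trace norm. Multiplicativity of determinants and (S10) now give $\Gamma_x=\gamma_x+O(1)$.

The increment $\tau_x(t)$ is a sum of two terms of the form

$$
d(J_1\cup J_2\cup J_3)+d(J_2)-d(J_1\cup J_2)-d(J_2\cup J_3).
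$$

The two triples are $[-2t,-t],[-t,0],[0,t]$ and $[-2t,0],[0,t],[t,2t]$. Let $J$ be the union of a triple and $R=A_J^{-1}$. Jacobi's identity for complementary minors turns the term into

$$
\ln\big|\det(1-R_{11}^{-1}R_{13}R_{33}^{-1}R_{31})\big|. \tag{S11}
$$

The regularizing factors cancel in this combination, so the identity follows from its finite-dimensional version.

Since $\operatorname{Re}R\ge c$, all compressions of $R$ and their Schur complements have bounded inverses. By (S10), expression (S11) is at most $C\|R_{13}\|_2\|R_{31}\|_2$ in magnitude. The same Schur-complement estimate for the two halves of $A_{[-1,1]}$ bounds $\gamma_x(1)$.

Let $\phi$ equal 1 on $J_1$, vanish on $J_3$, and be linear between them. Up to sign, $R_{13}$ and $R_{31}$ are blocks of $[\phi,R]=-R[\phi,A_J]R$. By (S2), slowness and the rapid decay of $B-1$, the kernel of $A_x-1$ is bounded by $C/(\langle u-u'\rangle\langle x_u-x_{u'}\rangle)$. Together with $|\phi'|\le1/t$, this proves (S8).

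In particular, $\|R_{13}\|_2$ and $\|R_{31}\|_2$ are bounded. By (S10) and the resolvent identity, replacing $x$ by 0 changes (S11) by at most $C\|(K_x-K_0)P_J\|_2$. The second bound in (S2) gives (S9). ∎

Lemma 2 and (A) imply, for dyadic $t$,

$$
\gamma_0(t)=\alpha\ln t+O(1). \tag{S12}
$$

**A first bound on $S$.** Let $\mathbb P_T$ be the probability measure proportional to $\Theta D_q$ times the Brownian measure on an interval of length $T$. Let $\mathbb E_{2T}$ denote expectation under $\mathbb P_{2T}$, and $\mathbb E_{T\otimes T}$ expectation for two independent halves. Then

$$
\mathcal Z(T):=\frac{S(T)^2}{S(2T)}=\mathbb E_{2T}e^{-\Gamma}=\big(\mathbb E_{T\otimes T}e^{\Gamma}\big)^{-1}.
$$

Jensen's inequality and iteration of the definition give

$$
-\mathbb E_{2T}\Gamma\le\ln\mathcal Z(T)\le-\mathbb E_{T\otimes T}\Gamma, \tag{S13}
$$

$$
\ln S(T)=\sum_{k=0}^{n-1}2^{-k-1}\ln\mathcal Z(2^kT)+2^{-n}\ln S(2^nT). \tag{S14}
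$$

We claim that the last term tends to zero as $n\to\infty$. Let $\Phi$ be a Slater state of finitely many particles and holes whose wave functions vanish near the Fermi surface. Such states span a dense subspace.

By Wick's theorem, $\langle\Phi|W_x|\Phi\rangle$ is the determinant of $1+gG_x$ bordered by a fixed number of rows and columns of bounded norm. After padding with identity blocks, this operator differs from $K_I$ by $O_\Phi(1)$ in trace norm. Lemma 1 thus gives $|\langle\Phi|W_x|\Phi\rangle|\le C_\Phi D_q$, and hence

$$
|\langle\Phi|(\mathcal T/\lambda)^T|\Phi\rangle|\le C_\Phi S(T).
$$

Exponential decay of $S$ would therefore force $\|\mathcal T/\lambda\|<1$, a contradiction. This proves the claim.

By (S8), $|\Gamma_x(T)|\le C\ln T$. Equations (S13) and (S14) now give

$$
S(T)\ge T^{-C}\qquad(T\ge T_0\text{ dyadic}). \tag{S15}
$$

## IV. Motion of the impurity

In this section $\mathbb E$ refers to $\mathbb P_T$ on $I=[0,T]$, with $T$ dyadic and $T_0\le T\le2T_*$.

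**Lemma 3.** *There is $\kappa\in(0,1/2]$, independent of $M$ and $T$, such that*

$$
w(h):=\sup_{t,t'\in I,\ |t-t'|\ge h}\mathbb E\langle x_t-x_{t'}\rangle^{-2}\le2(M/h)^\kappa .
$$

*Proof.* Set $w(h)=0$ for $h>T$. Take integers $t_0,t_1\in I$ at distance at least $r$, and centre the interpolated profile $\varphi$ at $t_1$. For $y\in\mathbb R^3$, the shift $x\to x+y\varphi$ leaves the bridges unchanged and moves $z=x_{t_1}-x_{t_0}$ by $y$.

Given the bridges, the increments have a smooth, compactly supported density proportional to

$$
\Pi=D_q\prod_n\zeta(\xi_n)^2e^{-M\xi_n^2/2}.
$$

With $\Sigma=\nabla_y\ln\Pi$ at $y=0$, integration by parts gives

$$
\mathbb E\operatorname{div}f(z)=-\mathbb E\,f(z)\cdot\Sigma,\qquad 
\mathbb E|\Sigma|^2=-\mathbb E\,\nabla_y^2\ln\Pi .
$$

Choose $f(z)=z/(1+z^2)$, for which $\operatorname{div}f\ge(1+z^2)^{-1}\ge|f|^2$. Cauchy–Schwarz yields the Hardy-type inequality

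$$
\mathbb E(1+z^2)^{-1}\le\mathbb E|\Sigma|^2. \tag{S16}
$$

The Gaussian factors contribute at most $3M\int\varphi'^2$ to the right side. For the cutoff factors, $\zeta^2|\nabla^2\ln\zeta^2|$ is bounded and supported in $|\xi|\ge v/2$. Inserting it in one time step replaces $\mathcal T$ by an operator of norm at most $C\eta$. By (S15),

$$
\mathbb E|\nabla^2\ln\zeta(\xi_n)^2|\le C\eta/S(T)\le1
$$

when $c_1$ is small. These factors thus contribute at most $\int\varphi'^2$.

It remains to treat the determinant. Write $K=K_I$, and let primes on $K$ and $D_q$ denote derivatives in one component of $y$. Then $K''=[\varphi,L]$, where $L$ has kernel $g[\varphi(t)-\varphi(t')]\,\partial_x^2G$. Therefore

$$
(\ln D_q)''=\operatorname{Tr}\big(K^{-1}[\varphi,K]K^{-1}L\big)-\operatorname{Tr}\big[(K^{-1}K')^2\big].
$$

For Lipschitz paths, $K'$ and $L$ have Lipschitz kernels and are trace class, which justifies this identity. It extends to continuous slow paths by uniform approximation. Lemma 1, (S2) and Hardy's inequality give

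$$
|(\ln D_q)''|\le C\iint_{I^2}\frac{[\varphi(t)-\varphi(t')]^2\,dt\,dt'}{\langle t-t'\rangle^2\langle x_t-x_{t'}\rangle^2}+C\int\varphi'^2 .
$$

Taking expectations, and using (S6) and the monotonicity of $w$, we find

$$
\mathbb E|\Sigma|^2\le\frac{C}{\ln(r/p)}\left[\frac Mp+\frac1p\int_0^pw(h)\,dh\right]. \tag{S17}
$$

By (S16) and slowness, the right side also bounds $w(r+2)$, with a constant $C_1$ in place of $C$.

Choose an integer $n_0\ge3$ with $\ln n_0\ge6C_1$, and choose $\kappa\le1/2$ with $(4n_0)^\kappa\le2$. The lemma holds for $h\le4n_0M$ because $w\le1$. For larger $h$, take $p=\lfloor h/2n_0\rfloor\ge M$ and $r=n_0p$. If the lemma holds up to $p$, then

$$
w(h)\le\tfrac16(1+4)(M/p)^\kappa\le2(M/h)^\kappa .
$$

Induction completes the proof. ∎

**Lemma 4.** *For real $0\le t<t'\le T$,*

$$
\big(\mathbb E|x_{t'}-x_t|^4\big)^{1/2}\le C\,\frac{\langle t'-t\rangle}M\ln(e+Q),\qquad
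Q=\frac{\sqrt{S(2\lfloor t\rfloor)\,S(2\lfloor T-t'\rfloor)}}{S(T)}. \tag{S18}
$$

*Proof.* Inserting $e^{u\cdot(x_{t'}-x_t)}$ in (S1) replaces $\mathbf P_f$ by $\mathbf P_f-iu$ during $[t,t']$. The resulting generator has real part at least $E-u^2/2M$. By Cauchy–Schwarz, inserting $\Theta$ changes each unit step by at most $C\sqrt\eta\,e^{u^2/M}$ in norm.

Each affected step therefore has norm at most $\lambda(1+C\sqrt\eta)e^{u^2/M}$. The norms of the two outer vectors give the numerator of $Q$. Thus

$$
\mathbb E\,e^{u\cdot(x_{t'}-x_t)}\le2Q\,e^{2u^2\langle t'-t\rangle/M}.
$$

Chernoff's bound gives a Gaussian tail with prefactor $CQ$, and integrating the tail proves (S18). ∎

## V. Proof of the theorem

**Long times.** Let $T$ be dyadic with $M^2\le T\le T_*$, and use $\mathbb P_{2T}$ on $[-T,T]$. For pairs of times in $[-2M,2M]$, log-convexity and (S15) give

$$
Q\le[S(0)/S(2T)]^{CM/T}\le C.
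$$

For $t\le M/2$, Lemma 4 bounds the expectation of the right side of (S9) by

$$
Ct\int\min(\langle h\rangle^{-2},M^{-2})\,dh\le Ct/M .
$$

Hence $\mathbb E_{2T}|\tau_x(t)-\tau_0(t)|\le C\sqrt{t/M}$. For $M/2<t\le T/2$, Eq. (S8) and Lemma 3 give $\mathbb E_{2T}|\tau_x(t)|\le C(M/t)^\kappa$.

Both errors have bounded sums over dyadic $t$. By (S12), $\mathbb E_{2T}\Gamma=\alpha\ln M+O(1)$, and (S13) gives $\mathcal Z(T)\ge cM^{-\alpha}$.

Put $T_1=\sqrt{T_*}$ and apply (S14) from $T_1$ to $T_*$. The remainder is bounded below by (S15). Monotonicity then gives

$$
S(T)\ge cM^{-\alpha}\qquad(T\le T_1\text{ even}). \tag{S19}
$$

**Short times.** Let $Y$ be the larger of $e$ and the maximum of $T^\alpha S(T)$ over dyadic $T\in[T_0,M]$. Then $S(t)\le CY\langle t\rangle^{-\alpha}$ for even $t\le4M$. In a window of length at most $2M$, Eq. (S19) shows that a subinterval at distance $h$ from the ends has $Q\le CY(M/\langle h\rangle)^\alpha$.

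Split any increment at the points whose distance from the nearest end is dyadic. Apply Lemma 4 to each piece and sum the $L^4$ norms. There are boundedly many pieces at each scale below the length of the increment, and boundedly many others, so the sum is geometric. For $r=\langle t-t'\rangle\le M$ this gives

$$
\big(\mathbb E|x_t-x_{t'}|^4\big)^{1/2}\le C\,\frac rM\ln\frac{YM}r .
$$

For $T\le M$, this bound holds under $\mathbb P_{2T}$ and under $\mathbb P_T\otimes\mathbb P_T$. It also holds on the constant extensions of the path.

Insert it in (S9) and split the integral at $r=M/\ln Y$. Under either measure,

$$
\mathbb E|\tau_x(t)-\tau_0(t)|^2\le C\,(t/M)\ln Y .
$$

Summing over dyadic $t$ and using both sides of (S13), we get

$$
|\ln\mathcal Z(T)+\alpha\ln T|\le C\sqrt{\ln Y}\qquad(T_0\le T\le M\text{ dyadic}).
$$

Since $S(2T)\le S(T)$, we have $S(T)\le\mathcal Z(T)$. It follows that $\ln Y\le C\sqrt{\ln Y}$, so $Y\le C$. Thus $S(T)\le CT^{-\alpha}$ and $\mathcal Z(T)\ge cT^{-\alpha}$ in this range.

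Now stop (S14) at the first $2^nT>M$ and use (S19) for the remainder. This gives $S(T)\ge cT^{-\alpha}$ as well.

**From time to energy.** Let $\mathcal L_j(T)=\int e^{-\omega T}dF_j(\omega)$. The error in (S5) is negligible for $T\le T_1$ when $c_1$ is small. The bounds above, part 3 of Lemma 1 and monotonicity therefore imply, for all real $1\le T\le T_1$,

$$
\mathcal L_q(T)\asymp(T^{-1}+M^{-1})^\alpha,\qquad 
\mathcal L_{1-q}(T)\le CT^{-s}(T^{-1}+M^{-1})^\alpha. \tag{S20}
$$

The inequality $F_j(\omega)\le e\,\mathcal L_j(1/\omega)$ proves the upper bound in (4). That bound extends to all $\omega\ge0$ because $F_q$ is monotone and bounded. Consequently, for $y_0\ge1$,

$$
\mathcal L_q(T)=\int_0^\infty e^{-y}F_q(y/T)\,dy\le F_q(y_0/T)+Ce^{-y_0/2}(T^{-1}+M^{-1})^\alpha .
$$

Fix $y_0$ so large that the last term is at most $\mathcal L_q(T)/2$. Taking $T=y_0/\omega$ proves the lower bound in (4) for $y_0/T_1\le\omega\le1$. This range contains $[e^{-cM},1]$. Equation (5) now follows from (4) and the second part of (S20). ∎

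**Reduced mass.** Holding $a$ fixed with the reduced mass replaces $g$ by $g+O(1/M)$. The lemmas are stable under this change. If $\gamma_0$ is still evaluated at $g$, the right side of (S9) gains a term $Ct/M^2$, which alters none of the estimates.

**Common threshold.** We finally check that every charge sector begins at $E$. Take a trial state with finitely many excitations of bounded momentum. Add two particles and one hole, or two holes and one particle, at three distinct points of the Fermi surface with total momentum zero. Use normalized wave packets of shrinking width.

Their energy, total momentum, coupling to $\psi$ and overlap with the existing orbitals all tend to zero. The charge thus changes by $\pm1$ at arbitrarily small energy cost, so all sectors have the same infimum.

## VI. Two dimensions

Define $\delta_F=-\arg\sigma(0^+)$, and define $q$ and $\alpha$ as before. We show that in two dimensions (4) holds up to factors $[\ln(M/\omega)]^{\pm C}$, and that $F_{1-q}(\omega)\le C\omega^s$, in the same range of $\omega$.

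Here $\rho$ is constant on its support, and $j_0$ becomes the Bessel function $J_0$. We have $|J_0(kr)-J_0(r)|\le C|\varepsilon|^{1/2}\min(1,r)$. Thus (S2) holds with $\langle x\rangle^{1/2}$ in place of $\langle x\rangle$, and (S3) holds with $\langle t\rangle^{-3/2}$, which is still integrable. Sections II and III carry over, with $\langle x_u-x_{u'}\rangle^{-1}$ in (S8).

Define $w$ with this first power, and use $f(z)=z/\sqrt{1+z^2}$ in the integration by parts. Since $|f|\le1$ and $\operatorname{div}f\ge(1+z^2)^{-1/2}$, the right side of (S17) now bounds $w(r+2)^2$ up to a constant.

Take $p=\lceil\sqrt{Mr}\rceil$. If $w(h)\le C_2/\ln(e+h/M)$ for $h\le p$, with $C_2\ge1$, then $w(r+2)\le C\sqrt{C_2}/\ln(r/M)$. For large $C_2$, induction proves the assumed bound for all $h$.

Summing (S8) over the long scales now costs $C\ln\ln T$. The long-time argument of Section V gives

$$
S(T)\ge M^{-\alpha}(\ln T)^{-C}\qquad(M^2\le T\le T_1\text{ dyadic}).
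$$

For $T\le M/\ln M$, use $Q\le M^C$ from (S15) in Lemma 4. The errors from (S9) then have a bounded sum, so $\mathcal Z(T)\asymp T^{-\alpha}$.

By (S14) and monotonicity, the first relation in (S20) holds up to factors $[\ln(MT)]^{\pm C}$. Part 3 of Lemma 1 gives $\mathcal L_{1-q}(T)\le CT^{-s}$. The claimed bounds follow from $F_j(\omega)\le e\,\mathcal L_j(1/\omega)$ and $\mathcal L_q(T)\le F_q(y_0/T)+Ce^{-y_0}$, with $y_0=C\ln(M/\omega)$.

As $\Lambda\to\infty$ at fixed static binding energy $E_b$, the phase shift obeys $\cot\delta_F=\pi^{-1}\ln(E_F/E_b)$. The boundary $\delta_F=\pi/2$ therefore lies at $E_b=E_F$.

## References

[1] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[2] P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

[3] M. Combescot and P. Nozières, J. Phys. (Paris) **32**, 913 (1971).

[4] A. Rosch and T. Kopp, Phys. Rev. Lett. **75**, 1988 (1995); A. Rosch, Adv. Phys. **48**, 295 (1999).

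[5] N. Prokof'ev and B. Svistunov, Phys. Rev. B **77**, 020408(R) (2008).

[6] X. Chen, E. Dizer, E. Ramos Rodríguez and R. Schmidt, Phys. Rev. Lett. **135**, 193401 (2025), arXiv:2507.15957.

[7] E. Ramos Rodríguez, E. Dizer, X. Chen and R. Schmidt, arXiv:2608.30539.

[8] E. Ramos Rodríguez, G. Orso and K. Van Houcke, arXiv:2612.34543.

[9] D. Pimenov, J. von Delft, L. Glazman and M. Goldstein, Phys. Rev. B **96**, 155310 (2017).

[10] D. Pimenov and M. Goldstein, arXiv:1809.02577.

[11] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[12] F. Sols and F. Guinea, Phys. Rev. B **36**, 7775 (1987).

[13] J. Lőrinczi, R. A. Minlos and H. Spohn, Ann. Henri Poincaré **3**, 269 (2002).

[14] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); R. L. Dobrushin and S. B. Shlosman, Commun. Math. Phys. **42**, 31 (1975).

[15] A. Böttcher, B. Silbermann and H. Widom, Arch. Math. **63**, 60 (1994).

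[16] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
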